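# A short proof of Aghajani's a priori bound for Δ²u = λf(u)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aghajani proved a uniform bound for semistable solutions of $\Delta^2u=\lambda f(u)$ with Navier boundary conditions, for general regular or singular convex $f$, in an explicit range of dimensions. We give a short, self-contained proof of a stronger statement. Replacing $u$ by essentially $\sqrt{F(u)}$, where $F'=f$, turns the problem into two differential inequalities with a common potential. Adding their energy estimates gives an integral bound. Adding the inequalities themselves then gives the uniform bound.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $\lambda>0$, and consider
$$
\Delta^2u=\lambda f(u)\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{N}
$$
Throughout, $0<a_f\le\infty$ and we assume:

**(H)** $f:[0,a_f)\to(0,\infty)$ is smooth, nondecreasing and convex, and $f(t)/t\to\infty$ as $t\uparrow a_f$.

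We call $f$ *regular* if $a_f=\infty$ and *singular* otherwise. As in [1, 3], solutions are classical: $u\in C^4(\overline\Omega)$ and $0\le u<a_f$. We consider solutions satisfying the stability inequality
$$
\int_\Omega\sqrt{\lambda f'(u)}\,\phi^2\le\int_\Omega|\nabla\phi|^2\qquad\text{for all }\phi\in H^1_0(\Omega). \tag{S}
$$
Put
$$
\tau_-=\liminf_{t\uparrow a_f}\frac{ff''}{f'^2},\qquad \tau_+=\limsup_{t\uparrow a_f}\frac{ff''}{f'^2}.
$$
For $0<a\le b<2$, let $\alpha(a,b)$ be the largest root of
$$
P_{a,b}(\alpha)=(2-a)^2\alpha^4-8(2-b)\alpha^2+4(4-3b)\alpha-4(1-b).
$$

**Theorem A** (Aghajani [1, Theorem 1.1]). *Assume (H) and $0<\tau_-\le\tau_+<2$, and put $\alpha_*=\alpha(\tau_-,\tau_+)$. Let $u_m$ be semistable solutions of (N), with parameters $\lambda_m$, that satisfy (S). Then $\sup_m\|u_m\|_\infty<a_f$ provided*
$$
n<N(f):=\frac{4\alpha_*(2-\tau_+)+2\tau_+}{\tau_+}\times\begin{cases}\max\{1,\tau_+\}&\text{if $f$ is regular},\\ 1&\text{if $f$ is singular}.\end{cases}
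$$
*In particular, if $\tau_-=\tau_+=\tau$, the conclusion holds for $n\le12$ when $\tau\le1$, and for $n\le7$ when $\tau\le1.57863$.*

Here semistable means that $\lambda\int f'(u)\phi^2\le\int(\Delta\phi)^2$ for all $\phi\in H^2\cap H^1_0$. We shall not need this hypothesis.

### Previous work

For general regular $f$, Cowan, Esposito and Ghoussoub [3] bounded semistable solutions when $n\le5$, when $n\le 7$ and $\tau_->0$, and when $n<8/\tau_+$. Inequality (S) for minimal solutions is due to Cowan and Ghoussoub [4] and to Dupaigne, Farina and Sirakov [5].

Using (S), Dupaigne, Ghergu, Goubet and Warnault [6] reached $n\le12$ for $f=e^u$. Hajlaoui, Harrabi and Ye [9] obtained the range of Theorem A for $f=(1+u)^p$, and Guo and Wei [8] treated $f=(1-u)^{-p}$. For general $f$, the only proof of Theorem A that I know is the one in [1].

### What is new

**Theorem 1.** *Assume (H) and $0<\tau_-<2$, and put $\alpha_0=\alpha(\tau_-,\tau_-)$. Suppose that either*

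*(i) $\tau_+<2$ and $n<2+4\alpha_0\,\dfrac{2-\tau_+}{\tau_+}$, or*

*(ii) $f$ is regular and $n<2+4\alpha_0$.*

*Then there is $T<a_f$, depending only on $f$ and $\Omega$, such that $u\le T$ for every $\lambda>0$ and every solution of (N) satisfying (S).*

This contains Theorem A (see Section 4). It is stronger because $\alpha_0>\alpha_*$ whenever $\tau_-<\tau_+<2$, and because (ii) places no condition on $\tau_+$.

The main contribution is the simpler proof. It dispenses with the following ingredients of [1]:

- the pointwise lower bound for $-\Delta u$ from [3, Lemma 3.2];
- the fourth-order energy estimates and the $L^1$ bound for $f(u)$ from [3, Lemmas 3.3–3.5];
- Serrin's regularity theorem for $\Delta+c(x)$;
- the weighted Hölder inequalities, and the asymptotic analysis of the test function $(f-f(0))^\alpha/f'^{\alpha/2}$;
- the separate argument for $\tau<2/3$, and the computer check of the sign of the quartic on intervals.

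Instead, one change of unknown produces the system (6) below, and both the integral bound and the uniform bound are read off from it.

Two ideas are borrowed. For $e^u$ and for powers, testing (S) with a power of $-\Delta u$ and a matching function of $u$ is the method of [6, 9], and [9] also adds the two estimates with weights. The comparison of $f'F$ with $f^2$ in Step 1 appears, in asymptotic form, in Aghajani's work [2] on the second-order problem. I also note that $\sqrt F$ occurs in [3], in a different role, as a pointwise lower bound for $-\Delta u$.

## 2. Two elementary facts

**The linear estimate.** If $r>\max\{1,n/2\}$, $z\in C^2(\overline\Omega)$ and $-\Delta z\le h$, then
$$
\max_{\overline\Omega}z\le\max_{\partial\Omega}z+C(\Omega,r)\,\|h\|_{L^r}. \tag{1}
$$
This holds because the Green function of $\Omega$ is nonnegative and is bounded in $L^{r/(r-1)}$, uniformly in its pole. See also [7, Theorem 8.16]. It is the only regularity estimate we use.

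**The quartic.** Expanding shows that
$$
\frac{P_{a,b}(\alpha)}{\alpha^4}=(2-a)^2-4\cdot\frac{2\alpha-1}{\alpha^2}\cdot\frac{1+(2-b)(\alpha-1)}{\alpha^2}. \tag{2}
$$
Both fractions on the right have the form $(1+\theta(\alpha-1))/\alpha^2$ with $0<\theta\le2$. The derivative of this expression is $(\theta(2-\alpha)-2)/\alpha^3$, so both decrease strictly from $1$ to $0$ on $[1,\infty)$.

Hence $\alpha(a,b)>1$, and for $\alpha\ge1$ we have $P_{a,b}(\alpha)<0$ exactly when $\alpha<\alpha(a,b)$. For $\alpha>1$, the right side of (2) increases strictly with $b$. Thus $\alpha(a,b)\le\alpha(a,a)$, with strict inequality if $a<b$.

## 3. Proof of Theorem 1

We first fix the constants.

- In case (i), choose $\alpha\in(1,\alpha_0)$ and $b\in(\tau_+,2)$ with $n<2+4\alpha/\sigma$, where $\sigma=b/(2-b)$.
- In case (ii), choose $\alpha\in(1,\alpha_0)$ with $n<2+4\alpha$.

By continuity there is $a\in(0,\tau_-)$ with $P_{a,a}(\alpha)<0$. Put
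$$
\beta=\frac1{2-a}>\frac12,\qquad A=\frac{2\alpha-1}{\alpha^2},\qquad B=\frac{4(\alpha+\beta-1)}{\alpha^2}.
$$
By (2), the inequality $P_{a,a}(\alpha)<0$ says exactly that $\beta AB>1$. Fix $\delta>0$ such that
$$
\rho:=\frac{\sqrt{\beta AB}}{1+\delta}>1.
$$
Below, $C$ denotes constants independent of $\lambda$ and $u$. Unmarked integrals are over $\Omega$.

### Step 1. A suitable primitive

Let $c=\inf_{0<t<a_f} f(t)/t>0$. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$, with eigenfunction $\varphi>0$. Testing (N) with $\varphi$ gives
$$
\mu^2\int u\varphi=\lambda\int f(u)\varphi\ge\lambda c\int u\varphi,
$$
so $\lambda\le\mu^2/c$.

Set $g(t)=f(t)+\delta^2ct$. The only purpose of this perturbation is to have $g'>0$ even if $f'(0)=0$. Since $\sqrt{\lambda g'}\le\sqrt{\lambda f'}+\delta\mu$, inequality (S) and Poincaré's inequality give
$$
\int\sqrt{\lambda g'(u)}\,\phi^2\le(1+\delta)\int|\nabla\phi|^2\qquad(\phi\in H^1_0). \tag{3}
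$$
Both $f(t)/t$ and, by convexity, $f'(t)$ tend to infinity at $a_f$. Hence $g/f\to1$ and $g'/f'\to1$, so $g$ has the same $\tau_\pm$ as $f$.

Near $a_f$ we therefore have $(g^2/g')'=(2-gg''/g'^2)\,g\le g/\beta$. Thus $\beta g^2/g'-\int_0^tg$ is bounded above on $[0,a_f)$ by some $K>0$. The primitive $G(t)=K+\int_0^tg$ then satisfies
$$
\beta g^2\le g'G\qquad\text{on all of }[0,a_f). \tag{4}
$$

In case (i), $g'/g^b$ is nonincreasing near $a_f$, so $g'\le Cg^b$ on $[0,a_f)$. By (4),
$$
g^{2-b}\le CG,\qquad\text{that is,}\qquad g/\sqrt G\le C\,G^{\sigma/2}. \tag{5}
$$
In both cases $G(t)\to\infty$ as $t\uparrow a_f$. This follows from (5) in case (i), and from $G(t)\ge f(0)t$ in case (ii).

### Step 2. The change of unknown

With $k=\sqrt{B/A}$, define
$$
v=-\frac{\Delta u}{\sqrt\lambda},\qquad w=k\sqrt{G(u)},\qquad W=\frac{\sqrt\lambda\,g(u)}{\sqrt{G(u)}}.
$$
We have $v\ge0$ by the maximum principle, and $w\ge w_0:=k\sqrt K$. Both are equalities on $\partial\Omega$. We claim that
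$$
-\Delta v\le\frac1k\,Ww,\qquad -\Delta w+(2\beta-1)\frac{|\nabla w|^2}{w}\le\frac k2\,Wv. \tag{6}
$$
The first inequality is just $-\Delta v=\sqrt\lambda f(u)\le\sqrt\lambda g(u)$. For the second, put $H=k\sqrt G$. By (4),
$$
H'=\frac{kg}{2\sqrt G},\qquad H''=k\,\frac{2g'G-g^2}{4G^{3/2}}\ge(2\beta-1)\frac{H'^2}{H}.
$$
Substituting these in $-\Delta w=\sqrt\lambda\,H'(u)\,v-H''(u)|\nabla u|^2$ proves the claim.

Inequality (4) also gives $\sqrt\beta\,W\le\sqrt{\lambda g'(u)}$. So (3) yields
$$
\rho\int W\phi^2\le\sqrt{AB}\int|\nabla\phi|^2\qquad(\phi\in H^1_0). \tag{7}
$$

### Step 3. The integral bound

Multiply the two inequalities in (6) by $kv^{2\alpha-1}$ and $(2/k)w^{2\alpha-1}$, respectively, and integrate by parts. The only boundary term is $-\frac2k\int_{\partial\Omega}w^{2\alpha-1}\partial_\nu w$. It is nonnegative, because $w$ takes its minimum on $\partial\Omega$, so we may drop it. We get
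$$
kA\int|\nabla (v^\alpha)|^2\le\int Wwv^{2\alpha-1},\qquad \frac Bk\int|\nabla (w^\alpha)|^2\le\int Wvw^{2\alpha-1}.
$$
Now add, using $kA=B/k=\sqrt{AB}$ and $(v-w)(v^{2\alpha-1}-w^{2\alpha-1})\ge0$:
$$
\sqrt{AB}\int\Big(|\nabla (v^\alpha)|^2+|\nabla (w^\alpha)|^2\Big)\le I:=\int W\big(v^{2\alpha}+w^{2\alpha}\big). \tag{8}
$$
By (7) with $\phi=v^\alpha$ and with $\phi=w^\alpha-w_0^\alpha$, the left side of (8) is at least $\rho I-2\rho w_0^\alpha\int Ww^\alpha$. Hence
$$
I\le L\int Ww^\alpha,\qquad\text{where } L=\frac{2\rho w_0^\alpha}{\rho-1}.
$$
The set $\{w^\alpha\ge2L\}$ contributes at most $I/2$ to the right side. On its complement, $u$ lies in a fixed compact subinterval of $[0,a_f)$, because $G\to\infty$. Since $\lambda\le\mu^2/c$, we have $Ww^\alpha\le C$ there. Thus $I\le I/2+C$, and
$$
I\le C. \tag{9}
$$

### Step 4. The uniform bound

*Case (i).* Let $z=v+w$ and $M=\max_{\overline\Omega} z$. From (6), (5) and (9), respectively,
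$$
-\Delta z\le CWz,\qquad W\le Cz^\sigma,\qquad\int Wz^{2\alpha}\le C.
$$
Since $n<2+4\alpha/\sigma$, we can fix $\varepsilon\in(0,1)$ such that $r:=1+(2\alpha-\varepsilon)/\sigma>\max\{1,n/2\}$. Then $W^{r-1}\le Cz^{2\alpha-\varepsilon}$, so
$$
\int(Wz)^r\le C\int Wz^{2\alpha}z^{r-\varepsilon}\le CM^{r-\varepsilon}.
$$
By (1), $M\le w_0+CM^{1-\varepsilon/r}$, whence $M\le C$. Therefore $G(u)\le C$. Since $G\to\infty$ at $a_f$, this gives $u\le T<a_f$.

*Case (ii).* By (8) and (9), $v^\alpha$ is bounded in $H^1_0$. By Sobolev's inequality, $v$ is bounded in $L^r$, where $r=2\alpha n/(n-2)$ if $n\ge3$ and $r=2\alpha$ if $n\le2$. Since $n<2+4\alpha$, we have $r>\max\{1,n/2\}$. Applying (1) to $-\Delta u=\sqrt\lambda\,v$ gives $u\le C$. ∎

## 4. Deduction of Theorem A

By Section 2, $1<\alpha_*\le\alpha_0$. If $f$ is singular or $\tau_+\le1$, then $N(f)=2+4\alpha_*(2-\tau_+)/\tau_+$, and case (i) applies. If $f$ is regular and $\tau_+>1$, then
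$$
N(f)=2+4\alpha_*-(\tau_+-1)(4\alpha_*-2)<2+4\alpha_0,
$$
and case (ii) applies.

It remains to check the two numerical statements. Let $\tau_-=\tau_+=\tau$ and $s=(2-\tau)/\tau$. For $d>0$, case (i) covers every $n\le 2d+2$ as soon as $d/(2s)<\alpha_0$. This is automatic if $s\ge d/2$. If $s<d/2$, put $y=s(d-s)$. Formula (2) gives
$$
P_{\tau,\tau}\Big(\frac d{2s}\Big)=\frac{4}{s^2(1+s)^2}\Big(\frac{d^4}{16}-y(y+d+1)\Big),
$$
so we need $y(y+d+1)>d^4/16$. Since $y$ increases with $s$ on $(0,d/2)$, it suffices to check this at a lower bound for $s$.

- **Dimension $12$, so $d=5$.** If $\tau\le1$, then $s\ge1$. At $s=1$ we have $y=4$, and $4\cdot10>625/16$.
- **Dimension $7$, so $d=5/2$.** If $\tau\le1.57863$, then $s>0.26692$, because $1.57863\cdot1.26692<2$. At $s=0.26692$ we have $y>0.59605$, and $0.59605\cdot4.09605>2.44145>625/256$.

This proves Theorem A in full. ∎

## 5. The extremal solution

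Let $f$ be regular. There is $\lambda^*\in(0,\infty)$ such that (N) has a minimal classical solution $u_\lambda$ for each $0<\lambda<\lambda^*$, and these solutions increase to the extremal solution $u^*$ as $\lambda\uparrow\lambda^*$ (see [3]). Each $u_\lambda$ satisfies (S) [4, 5]. These facts are used only in the following corollary, which contains [1, Corollary 1.2].

**Corollary 2.** *Let $f$ be regular and satisfy (H), with $\tau_->0$. Then $u^*$ is bounded under either condition of Theorem 1. In particular, $u^*$ is bounded for $n\le12$ if $\tau_-=\tau_+$, or if $\log f$ is convex near infinity.*

*Proof.* A regular $f$ has $\tau_-\le1$. Otherwise $f'/f^a$ would be eventually increasing for some $a>1$, and $f$ would blow up at a finite point. The first assertion follows by applying Theorem 1 to $u_\lambda$ and letting $\lambda\uparrow\lambda^*$. The case $\tau_-=\tau_+$ then follows from Section 4.

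If $\log f$ is eventually convex, then $ff''\ge f'^2$ eventually, so $\tau_-=1$. The computation in Section 4 with $d=5$ and $s=1$ gives $\alpha_0=\alpha(1,1)>5/2$. Hence (ii) holds for $n\le12$. ∎

The log-convex case is not covered by Theorem A. For example, $\tau_+=\infty$ for $f=e^\psi$ when $\psi$ is smooth and convex, $1\le\psi'\le2$, and $\psi''$ is unbounded.
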